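\documentclass[11pt,a4paper]{article}

\usepackage{latexsym,amssymb,amsmath}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\LIM}{LIM}

\title{Spectral Risk Measures and Beyond:\\
Unbounded Risks without the Fatou Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On bounded random variables, every \emph{coherent}, \emph{law invariant} and
\emph{comonotonic additive} risk measure is \emph{spectral}, i.e.\ a weighted
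average of values-at-risk. No continuity assumption is needed for this. For
unbounded risks the statement is false, and the known extensions restore it by
assuming the \emph{Fatou property} or a similar condition.

We determine all such risk measures, with no continuity assumption, on every
solid and law invariant space of random variables. Infinite means and infinite
capital requirements are allowed. Each of these risk measures consists of a
spectral part, two averages of finitely additive \emph{tail functionals}, and
two \emph{singular traces}, and none of the parts can be dropped. We then show
that every real-valued, convex and law invariant risk measure on such a space
is a maximum of penalized risk measures of this form. This gives a Kusuoka
representation which is valid at every position without the Fatou
property.\\[1ex]
\textbf{JEL classification} D81, G32.\\[1ex]
\textbf{Keywords} Spectral Risk Measure, Expected Shortfall, Fatou property,
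Kusuoka representation, singular trace.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Among the coherent risk measures of \citet{ADEH}, those which are law invariant
and comonotonic additive are the closest relatives of value-at-risk. For
bounded risks, \citet{Kus} identified them, under the Fatou property, with the
class which \citet{Ace} called spectral. \citet{Tas} removed the Fatou property
from this characterization. Later, \citet{JST} and \citet{Svi} proved that on
$L^\infty$ it holds for all convex and law invariant risk measures. All of
these are therefore suprema of penalized spectral risk measures
\citep{Kus,FRG}.

Most loss models are unbounded, and for them much less is known. \citet{WWW}
characterize distortion functionals on general spaces, but assume continuity
under truncation. \citet{GLMX} prove the Kusuoka representation on Orlicz
spaces under the Fatou property and show that it can fail otherwise. The work
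closest to ours is \citet{CGLL22}. It identifies the rearrangement invariant
Banach spaces on which the Fatou property is automatic at those positions whose
loss tails have vanishing norm, and gives a dual representation at these
positions. It also shows that the Fatou property can fail at every other
position. To our knowledge, no description in terms of quantiles has been
available for the other positions or the other spaces.

This paper supplies such a description. In section~\ref{sec:unb} we recall
Tasche's theorem, see how it fails for unbounded risks
(Example~\ref{ex:fail}), and introduce the tail functionals which cause the
failure (Definition~\ref{de:tail}).

Section~\ref{sec:com} contains the main result (Theorem~\ref{th:main}). It is a
formula for all coherent, law invariant and comonotonic additive risk measures
on any model space between $L^\infty$ and $L^0$. The space need not carry a
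norm, and the risk measure may take the value $\infty$. Apart from finiteness
conditions, the parameters in the formula can be chosen freely. The main step
is to show that subadditivity in the far tail is equivalent to a monotonicity
under dilations (Propositions~\ref{pr:suff} and~\ref{pr:nec}).

In section~\ref{sec:convex} we drop comonotonic additivity and positive
homogeneity, and restrict ourselves to real-valued risk measures. We prove that
the risk measures from section~\ref{sec:com} generate all convex and law
invariant ones (Theorem~\ref{th:kus}). Finally, we find the rearrangement
invariant Banach spaces on which Tasche's formula holds unchanged
(Corollary~\ref{co:banach}), and make our formula explicit for exponential and
Pareto tails (Corollary~\ref{co:explicit}).

\section{Unbounded risks: failure of the spectral formula}
\label{sec:unb}

Let $(\Omega,\mathcal F,\Prob)$ be a non-atomic probability space and $U$ a
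fixed random variable on it which is uniform on $(0,1)$. A random variable $X$
stands for a position with profit $X^+=\max(X,0)$ and loss $X^-=\max(-X,0)$.
For $u\in(0,1]$ we write $q_u(X)=\inf\{x:\Prob[X\le x]\ge u\}$ and
$\VaR_u(X)=q_u(-X)$. The Expected Shortfall of an integrable $X$ is
$\ES_\alpha(X)=(1-\alpha)^{-1}\int_\alpha^1\VaR_u(X)\,du$.

\begin{definition}[Model space, risk measure]
\label{de:model}
A \emph{model space} is a vector space $V$ of real random variables (modulo
null sets) which contains the constants and, together with $X$, every $Y$ that
satisfies $|Y|\le|X|$ or has the law of $X$.

A \emph{risk measure} is a map $\rho:V\to\mathbb R\cup\{\infty\}$, not
identically $\infty$, such that $\rho(X)\ge\rho(Y)$ for $X\le Y$ and
$\rho(X+c)=\rho(X)-c$ for $c\in\mathbb R$. It is called
\begin{enumerate}
\item[(1)] \emph{coherent} if it is subadditive and positively homogeneous,
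\item[(2)] \emph{law invariant} if $\rho(X)$ depends only on the law of $X$,
\item[(3)] \emph{comonotonic additive} if $\rho(X+Y)=\rho(X)+\rho(Y)$ whenever
  $X$ and $Y$ are non-decreasing functions of one random variable.
\end{enumerate}
\end{definition}
The spaces $L^p$, $0\le p\le\infty$, and all Orlicz and Lorentz spaces are
model spaces. Our starting point is the following result.

\begin{theorem}[{\citealp[Theorem 3.6]{Tas}}]
\label{th:tasche}
A risk measure on the bounded random variables of a standard non-atomic
probability space is coherent, law invariant and comonotonic additive if and
only if it equals
\begin{equation}
\label{eq:spec}
\rho_\mu(X)=\int_{(0,1]}\VaR_u(X)\,\mu(du),\qquad \mu=p\,dF+(1-p)\,\delta_1,
\end{equation}
for some $p\in[0,1]$ and some continuous convex distribution function $F$ on
$[0,1]$.
\end{theorem}
We call such a $\mu$ a \emph{spectrum for $V$} if $\rho_\mu(X)>-\infty$ for all
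$X\ge0$ in $V$. Then \eqref{eq:spec} defines a risk measure on $V$, which we
call \emph{spectral}. It inherits law invariance, homogeneity and comonotonic
additivity from $\VaR$. It is also subadditive. Indeed, subadditivity passes
from bounded variables to variables bounded from above by truncation at $-n$,
because $Z_n\downarrow Z$ implies $\VaR_u(Z_n)\uparrow\VaR_u(Z)$. In general,
$\rho_\mu(X+Y)\le\rho_\mu(X\wedge n)+\rho_\mu(Y\wedge n)$, and we let
$n\to\infty$.

For $X\ge0$ let $X^*(t)=\inf\{x\ge0:\Prob[X>x]\le t\}$, $t>0$, be the
decreasing rearrangement. Thus $(X^-)^*(t)=\max(\VaR_{1-t}(X),0)$ for $t<1$ and
any $X$. By a \emph{limit functional} we mean a linear functional $\LIM$, on
the functions $h(t)$ which are defined and bounded near $t=0$, such that
$\LIM h\le c\,\limsup_{t\downarrow0}h(t)$ for some constant $c\ge0$. It is
positive, and $\LIM h=c\,\lim_{t\downarrow0}h(t)$ if this limit exists. Limit
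functionals with $c=1$ exist by the Hahn--Banach theorem.

\begin{example}[A risk measure which is not spectral]
\label{ex:fail}
For $t<1$ let $w(t)=\log(e/t)$, or $w(t)=t^{-1/p}$ with $1<p<\infty$. Put
$w(t)=0$ for $t\ge1$ and
\[
V_w=\bigl\{X:\ |X|^*\le C\,w\ \text{for some } C\bigr\}.
\]
This is the exponential Orlicz space in the first case and weak $L^p$ in the
second. In both cases $t^{-1}\int_0^tw\le C\,w(t)$ on $(0,1)$. So
\[
\rho(X)=-\E[X]+\LIM\frac{\ES_{1-t}(X)}{w(t)}
\]
is finite on $V_w$. It is translation invariant since $w(t)\to\infty$ as
$t\downarrow0$, and it inherits the other properties in
Definition~\ref{de:model} from $\ES$. On bounded variables $\rho(X)=-\E[X]$.
But $\rho(-w(U))>\E[w(U)]$ if $\LIM\ne0$, so $\rho$ is not spectral.
\end{example}

We now describe such extra terms in general. Let $D$ be the cone of the
non-increasing, right-continuous functions $f:(0,\infty)\to[0,\infty)$ which
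vanish for large $t$ and satisfy $f(U)\in V$. The \emph{dilations} of a
function $f$ are
\[
f_r(t)=f(r\,t),\qquad r>0.
\]
A set $E\subset D$ is an \emph{ideal} if it contains the bounded elements of
$D$ and is closed under sums, under dilations, and under passing to smaller
elements of $D$. The cone $D$ is itself an ideal, because
\begin{equation}
\label{eq:half}
f_{1/2}(U)\ \text{ has the law of }\ \max\bigl(f(U),f(1-U)\bigr).
\end{equation}
If $X,Y\ge0$ and $X^*,Y^*$ lie in an ideal, then so does $(X+Y)^*$, since
$(X+Y)^*\le X^*_{1/2}+Y^*_{1/2}$.

\begin{definition}[Tail functional, trace]
\label{de:tail}
A \emph{tail functional} on an ideal $E$ is an additive and non-decreasing map
$\Lambda:E\to[0,\infty]$ which vanishes on bounded functions. It is a
\emph{trace} if $r\,\Lambda(f_r)=\Lambda(f)$ for all $f\in E$ and $r>0$.
\end{definition}

\begin{remark}\
\label{rm:tail}
\begin{enumerate}
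\item[(i)] A tail functional is positively homogeneous, and
  $\Lambda(f)\le\Lambda(g)$ as soon as $f-g$ is bounded from above near $0$.
  The function $r\mapsto\Lambda(f_r)$ is non-increasing. If $\Lambda$ is
  finite, it extends to a positive linear functional on $E-E$, which we denote
  by the same letter.
\item[(ii)] Tail functionals are finitely additive mixtures of quantiles at
  levels infinitely close to $1$. To be precise, let $w\in E$ be unbounded with
  $\Lambda(w)<\infty$. For $f,g\in E$ of order $O(w)$ at $0$, part (i) gives
  $\Lambda(g)-\Lambda(f)\le\Lambda(w)\limsup_{t\downarrow0}(g-f)/w$. By the
  Hahn--Banach theorem there is a limit functional with
  $\Lambda(f)=\LIM(f/w)$ for all such $f$.
\item[(iii)] By Proposition~\ref{pr:suff} below, a finite trace $\theta$ on $D$
  gives a linear functional $X\mapsto\theta((X^+)^*)-\theta((X^-)^*)$ on $V$.
  Such functionals are known as singular traces or singular symmetric
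  functionals. They go back to \citet{Dix}. See \citet{SZ} for their existence
  and \citet{LU} for their description by shift invariant functionals.
\end{enumerate}
\end{remark}

\section{Comonotonic additive risk measures}
\label{sec:com}

In Theorem~\ref{th:tasche}, subadditivity corresponds to the convexity of $F$:
worse outcomes receive larger weights. A tail functional has no weight
function. But we can still compare its values at $k\ge0$ and at $r\,k_r$. For
$r<1$ the latter function has the same integral as $k$ and is located at less
extreme levels.

\begin{definition}[Loss type, gain type]
\label{de:type}
A finite tail functional $\tau$ on an ideal $E$ is of \emph{loss type} if, for
every $k\in E-E$ with $k\ge0$, the function $r\mapsto r\,\tau(k_r)$ is
continuous and non-decreasing on $(0,\infty)$. It is of \emph{gain type} if all
these functions are continuous and non-increasing.
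\end{definition}
A finite trace is of both types. The inequalities \eqref{eq:J} in the next
proof are variants of those behind the uniform majorization of \citet{KS}.
Averages over $[rt,t]$ are used for traces in \citet{SZ}.

\begin{proposition}
\label{pr:suff}
Let $\tau$ be of loss type on $E$, let $X,Y\ge0$ with $X^*,Y^*\in E$, and let
$a,b>0$ with $a+b=1$. Then
\begin{equation}
\label{eq:sandwich}
a\,\tau(X^*_a)+b\,\tau(Y^*_b)\ \le\ \tau\bigl((X+Y)^*\bigr)\ \le\
\tau(X^*)+\tau(Y^*).
\end{equation}
If $\tau$ is of gain type, both inequalities are reversed.
\end{proposition}
\noindent\textbf{Proof.} Write $J_f(t)=\int_t^\infty f$. This is finite for
$t>0$ even if $f$ is not integrable. On a non-atomic space,
\[
J_{X^*}(t)=\min\bigl\{\E[X\ind_A]:\ \Prob[A]\ge1-t\bigr\}.
\]
This gives the first inequality in
\begin{equation}
\label{eq:J}
J_{X^*+Y^*}(t)\ \le\ J_{(X+Y)^*}(t)\ \le\ J_{X^*}(at)+J_{Y^*}(bt)
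=J_{aX^*_a+bY^*_b}(t).
\end{equation}
For the second, intersect an optimal event for $X$ at $at$ with an optimal
event for $Y$ at $bt$. The outer terms of \eqref{eq:J} differ by at most
$t\,(X^*_a+Y^*_b)(t)$. Hence it suffices to prove the following claim. If
$f,g,w\in E$ and
\[
0\ \le\ k(t):=\frac{J_f(t)-J_g(t)}{t}\ \le\ w(t),\qquad t>0,
\]
then $\tau(f)\le\tau(g)$ for loss type and $\tau(f)\ge\tau(g)$ for gain type.

We first check that $k\in E-E$. Fix $t>0$ and put
$\bar f(u)=u^{-1}\int_0^u\min(f(s),f(t))\,ds$. This function is non-increasing
with values in $[0,f(t)]$. Define $\bar g$ in the same way. For $u\ge t$ we
have $u\,k(u)=t\,k(t)+\int_t^u(g-f)$, that is,
\[
k(u)=\frac tu\,\bigl(k(t)+f(t)-g(t)\bigr)+\bar g(u)-\bar f(u).
\]
So the total variation $v(t)$ of $k$ on $[t,\infty)$ is at most
$(w+2f+2g)(t)$. Since $k$ is continuous and vanishes for large $t$, the
functions $v$ and $v-k$ are continuous and non-increasing, with
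$0\le v-k\le v$. Both belong to $E$, and $k$ is their difference.

For $r<1$ we have $k(t)-r\,k(rt)=t^{-1}\int_{rt}^t(g-f)$, and therefore
\[
(1-r)\,(g-f_r)\ \le\ k-r\,k_r\ \le\ (1-r)\,(g_r-f).
\]
For loss type, $\tau(k-r\,k_r)\ge0$, and so $\tau(f)\le\tau(g_r)$. For gain
type, $\tau(k-r\,k_r)\le0$, and so $\tau(g)\le\tau(f_r)$. The claim follows as
$r\uparrow1$. \hfill$\Box$

\medskip
For the converse, we apply the four-point argument from the proof of
Theorem~\ref{th:tasche} in \citet{Tas} at infinitely many scales at once.

\begin{proposition}
\label{pr:nec}
Let $\tau$ be a finite tail functional on an ideal $E$. Suppose that
\begin{equation}
\label{eq:sub}
\tau\bigl((X+Y)^*\bigr)\le\tau(X^*)+\tau(Y^*)
\end{equation}
for all $X,Y\ge0$ with $X^*,Y^*\in E$. Then $\tau$ is of loss type. If the
reverse inequality holds for all such $X,Y$, then $\tau$ is of gain type.
\end{proposition}
\noindent\textbf{Proof.} Fix an integer $m\ge1$ and put $r=m/(m+1)$. A
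\emph{grid function} is an element of $E$ which is constant on each interval
$[r^{j+1},r^j)$, $j\in\mathbb Z$.

\emph{Step 1: grid functions.} Let $f\le g$ be grid functions, $k=g-f$ and
$v=f+g$. We show that \eqref{eq:sub} implies
\begin{equation}
\label{eq:grid}
r\,\tau(k_r)\le\tau(k).
\end{equation}
If $v$ is bounded, both sides vanish. Otherwise fix $\varepsilon>0$ and
consider the sets $\{(1+\varepsilon)^\nu\le v<(1+\varepsilon)^{\nu+1}\}$,
$\nu\in\mathbb Z$. Those which are non-empty and contained in $(0,1/2)$ are
intervals $[a_n,b_n)$, $n\ge1$, whose endpoints are powers of $r$, with
$b_{n+1}=a_n\downarrow0$. Let $c_n$ be the minimum of $k$ on $[a_n,b_n)$ and
$\tilde k=\sum_nc_n\ind_{[a_n,b_n)}$. As $f$ and $g$ are both non-increasing,
the oscillation of $k$ on an interval is at most that of $v$. Hence
\begin{equation}
\label{eq:approx}
\tilde k\le k\le\tilde k+\varepsilon\,v\quad\text{on }(0,b_1).
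\end{equation}
Since $k\le v$, summing a geometric series shows that
$w=\sum_nc_n\ind_{(0,b_n)}$ is at most
$\varepsilon^{-1}(1+\varepsilon)^2\,v$. So $w\in E$ and $\tilde k\in E-E$.

Now let $n$ run through the even numbers only, or through the odd numbers only.
Operations on sequences are meant termwise. For a sequence $x=(x_n)$ with
$a\le x\le b/r$ put
\[
h^x=\sum_nc_n\ind_{(0,x_n)}\le w_r,\qquad \Phi(x)=\tau(h^x).
\]
Let $d=(b-a)/m$ and $\Delta(x)=\Phi(x+d)-\Phi(x)$. Suppose that $a\le x\le y$
and $y+d\le b/r$, and define
\[
B_n=(0,x_n)\cup[y_n,y_n+d_n),\qquad X=h^y(U),\qquad
Y=\sum_nc_n\ind_{B_n}(U).
\]
The sets $B_n$ lie in $(0,1)$, and they are nested because
$b_{n+2}/r\le b_{n+1}=a_n$. Thus $Y^*=h^{x+d}$. Moreover
$X+Y=(h^x+h^{y+d})(U)$. So \eqref{eq:sub} says that $\Delta(y)\le\Delta(x)$.
Since $(m+1)\,d=(b-a)/r$, we get
\begin{align*}
\Phi(b/r)-\Phi(a/r)&=\sum_{i=0}^m\Delta(a/r+i\,d)
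\ \le\ \sum_{i=0}^m\Delta(a+i\,d)\\
&\le\frac{m+1}m\sum_{i=0}^{m-1}\Delta(a+i\,d)=\frac{\Phi(b)-\Phi(a)}r .
\end{align*}
Adding the results for even and odd $n$ gives
$r\,\tau(\tilde k_r)\le\tau(\tilde k)$. By \eqref{eq:approx}, letting
$\varepsilon\to0$ proves \eqref{eq:grid}. If \eqref{eq:sub} is reversed, then
so are the inequalities for $\Delta$, and hence \eqref{eq:grid}.

Dilations of grid functions by powers of $r$ are grid functions. So the
sequence $r^j\tau(k_{r^j})$, $j\in\mathbb Z$, is non-increasing under
\eqref{eq:sub} and non-decreasing under its reverse.

\emph{Step 2: continuity.} For $f\in E$ let $\hat f$ be the grid function with
value $f(r^{j+1})$ on $[r^{j+1},r^j)$. Then $f\le\hat f\le f_r$. Put
$\delta_j=\tau(\hat f_{r^{j+1}})-\tau(\hat f_{r^j})\ge0$. By Step~1 for the
pair $\hat f\le\hat f_r$, the sequence $r^j\delta_j$ is monotone. Since
$r^{-m}\le e$, we have $\delta_j\le e\,\delta_i$ either for the $m$ indices $i$
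following $j$ or for the $m$ indices preceding $j$. Summing over these $i$ and
using $r^{m+2}\ge1/12$, we find for $j\le0$
\[
m\,\delta_j\le e\,\tau(\hat f_{r^{m+1}})\le e\,\tau(f_{1/12}).
\]
Consequently,
\[
\tau(f_r)-\tau(f_{1/r})\le\delta_0+\delta_{-1}+\delta_{-2}
\le\frac{3e}m\,\tau(f_{1/12}).
\]
As $m$ is arbitrary, the monotone function $s\mapsto\tau(f_s)$ is continuous at
$1$. Applying this to the dilations of $f$ gives continuity everywhere.

\emph{Step 3: general functions.} Let $f\le g$ in $E$, $k=g-f$ and $s\in(0,1)$.
Let $m\to\infty$ and choose $j=j(m)\ge0$ with $r^j\to s$. Under \eqref{eq:sub},
Step~1 gives
\[
r^j\bigl(\tau(\hat g_{r^j})-\tau(\hat f_{r^j})\bigr)\le
\tau(\hat g)-\tau(\hat f).
\]
By Step~2 and the bounds $f\le\hat f\le f_r$, $g\le\hat g\le g_r$, we obtain
$s\,\tau(k_s)\le\tau(k)$ in the limit. Applied to the dilations of $k$, this is
the required monotonicity. The reverse case is the same. \hfill$\Box$

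\medskip
We can now state the main result.

\begin{theorem}
\label{th:main}
Let $V$ be any model space. A map $\rho:V\to\mathbb R\cup\{\infty\}$ is a
coherent, law invariant and comonotonic additive risk measure if and only if,
for all $X\in V$ and with $L=(X^-)^*$, $G=(X^+)^*$,
\begin{equation}
\label{eq:main}
\begin{split}
\rho(X)\ =\ &\rho_\mu(X)+\int_0^1\Lambda(L_r)\,dr+\eta(L)\\
&+\int_0^\infty\Gamma(L_r)\,dr-\int_1^\infty\Gamma(G_r)\,dr
+\theta(L)-\theta(G).
\end{split}
\end{equation}
Here $\mu$ is a spectrum for $V$, $\Lambda$ and $\Gamma$ are tail functionals
on $D$, and $\eta$ and $\theta$ are traces on $D$, subject only to
\begin{equation}
\label{eq:finite}
\theta(f)+\int_1^\infty\Gamma(f_r)\,dr<\infty,\qquad f\in D.
\end{equation}
If $\rho$ is real-valued, then it determines $\mu$, $\eta$ and $\theta$, and
for each $f\in D$ it determines $\Lambda(f_r)$ and $\Gamma(f_r)$ for all but
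countably many $r$.
\end{theorem}

\begin{remark}\
\label{rm:main}
\begin{enumerate}
\item[(i)] On $V=L^\infty$ all tail functionals vanish, and
  Theorem~\ref{th:main} reduces to Theorem~\ref{th:tasche}.
\item[(ii)] For $X\le0$ we have $\ES_{1-t}(X)=\int_0^1L_r(t)\,dr$. So the
  $\Lambda$-term is a finitely additive mixture of Expected Shortfalls in which
  the integration over $r$ is carried out last.
\item[(iii)] The terms with $\Lambda$ and $\eta$ charge capital for extreme
  losses. The second line of \eqref{eq:main} contains all the ways to give
  credit for extreme profits, each with the charge on losses that subadditivity
  then forces.
\end{enumerate}
\end{remark}

\noindent\textbf{Proof of Theorem \ref{th:main}.}
\emph{Sufficiency.} Let $\rho$ be given by \eqref{eq:main}. Define tail
functionals on $D$ by
\begin{gather*}
\sigma(f)=\eta(f)+\int_0^1\Lambda(f_s)\,ds,\qquad
\kappa(f)=\theta(f)+\int_1^\infty\Gamma(f_s)\,ds,\\
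\bar\kappa(f)=\theta(f)+\int_0^\infty\Gamma(f_s)\,ds .
\end{gather*}
A change of variables shows that $\bar\kappa$ is a trace and that
\begin{equation}
\label{eq:scale}
r\,\sigma(f_r)=\eta(f)+\int_0^r\Lambda(f_s)\,ds,\qquad
r\,\kappa(f_r)=\theta(f)+\int_r^\infty\Gamma(f_s)\,ds .
\end{equation}
Hence $E=\{f:\sigma(f)+\bar\kappa(f)<\infty\}$ is an ideal, $\sigma$ is of loss
type on $E$, and $\kappa$ is of gain type on $D$. For a random variable $Z\ge0$
we abbreviate $\sigma(Z^*)$ to $\sigma(Z)$, and likewise for other tail
functionals. Then $\rho=\rho_\mu+T$ with
\[
T(X)=\sigma(X^-)+\bar\kappa(X^-)-\kappa(X^+).
\]
Clearly $T$ is law invariant, non-increasing and positively homogeneous, and it
vanishes on bounded variables.

A comonotonic pair has the law of $(\varphi(U),\psi(U))$ with $\varphi,\psi$
non-increasing and right-continuous. These functions are bounded from below on
$(0,1/2)$, so $(\varphi+\psi)^+-\varphi^+-\psi^+$ is bounded there. By
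Remark~\ref{rm:tail}~(i), any tail functional of the positive part is therefore
comonotonic additive. The same holds for the negative part, by a change of
sign. So $T$ is comonotonic additive, and in particular $T(X+c)=T(X)$.

It remains to show $T(Z)\le T(X)+T(Y)$ for $Z=X+Y$. We may assume that
$(X^-)^*,(Y^-)^*\in E$. Put
\[
R=X^-+Y^--Z^-=X^++Y^+-Z^+\ge0 .
\]
Then $(Z^-)^*,R^*\in E$, and Proposition~\ref{pr:suff} yields
\begin{subequations}
\begin{align}
\sigma(Z^-)&\le\sigma(X^-)+\sigma(Y^-),\label{eq:a}\\
\bar\kappa(Z^-)+\bar\kappa(R)&=\bar\kappa(X^-)+\bar\kappa(Y^-),\label{eq:b}\\
\kappa(X^+)+\kappa(Y^+)&\le\kappa(Z^++R)\le\kappa(Z^+)+\bar\kappa(R).
\label{eq:c}
\end{align}
\end{subequations}
To see the last inequality, use
$\kappa(Z^++R)\le a\,\kappa((Z^+)^*_a)+b\,\kappa(R^*_b)$ and let $a\uparrow1$,
$b\downarrow0$ with the help of \eqref{eq:scale}. Adding
\eqref{eq:a}--\eqref{eq:c} proves subadditivity.

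\emph{Necessity.} Let $\rho$ be a risk measure with the three properties.
Comonotonic additivity gives $\rho(0)=0$, so $\rho$ is finite on $L^\infty$.
Apply Theorem~\ref{th:tasche} to $h\mapsto\rho(h(U))$ on $L^\infty(0,1)$. By
law invariance, $\rho=\rho_\mu$ on $L^\infty$ for some $\mu$ as in
\eqref{eq:spec}. For $f\in D$ define the decreasing limits
\[
\tau(f)=\lim_{n\to\infty}\rho\bigl(-(f(U)-n)^+\bigr),\qquad
\kappa(f)=\lim_{n\to\infty}\Bigl(-\rho\bigl((f(U)-n)^+\bigr)\Bigr).
\]
Both maps are non-negative and non-decreasing, and they vanish on bounded
functions. The map $\kappa$ is finite because $\rho>-\infty$. Also
$\kappa\le\tau$, because $\rho(Z)+\rho(-Z)\ge0$ for all $Z\in V$.

For $X\ge0$ the decomposition $X=X\wedge n+(X-n)^+$ is comonotonic. By monotone
convergence,
\begin{equation}
\label{eq:split}
\rho(X)=\rho_\mu(X)-\kappa(X^*),\qquad \rho(-X)=\rho_\mu(-X)+\tau(X^*).
\end{equation}
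In particular, $\mu$ is a spectrum for $V$. The same decomposition shows that
$\tau$ is finite exactly on $E=\{f\in D:\rho(-f(U))<\infty\}$. This set is an
ideal, by subadditivity and \eqref{eq:half}. Since $\rho$ and $\rho_\mu$ are
comonotonic additive, \eqref{eq:split} shows that $\kappa$ is additive on $D$
and that $\tau$ is additive on $E$. For any $X\in V$ the variables $X^+$ and
$-X^-$ are comonotonic, so
\begin{equation}
\label{eq:three}
\rho(X)=\rho_\mu(X)+\tau(L)-\kappa(G).
\end{equation}
For $X,Y\ge0$ we have
\[
(X+Y-2n)^+\le(X-n)^++(Y-n)^+\le(X+Y-n)^+ .
\]
Hence $\tau$ satisfies \eqref{eq:sub} and $\kappa$ satisfies its reverse. By
Proposition~\ref{pr:nec}, $\tau$ is of loss type on $E$ and $\kappa$ is of gain
type on $D$.

We next split both functionals into an invariant part and an integral, in the
manner of the Riesz decomposition of potential theory. For $f\in E$ the
function $M_f(r)=r\,\tau(f_r)$ is continuous and non-decreasing. For $s<1$,
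Definition~\ref{de:type} with $k=f_s-f$ shows that
$r\mapsto M_f(sr)/s-M_f(r)$ is non-decreasing. Comparing its values at $sx$ and
$x$ gives
\[
\frac{M_f(x)-M_f(sx)}{x-sx}\ \le\ \frac{M_f(sx)-M_f(s^2x)}{sx-s^2x}.
\]
So the polygon which interpolates $M_f$ at the powers of $s$ is concave.
Letting $s\uparrow1$, we see that $M_f$ is concave.

Let $\Lambda(f)$ be the right derivative of $M_f$ at $1$, and let
$\tau^0(f)=M_f(0+)$. For $f\le g$ the difference $M_g-M_f$ is non-negative and
non-decreasing, so $\Lambda$ and $\tau^0$ are finite tail functionals on $E$.
From $M_{f_r}(x)=M_f(rx)/r$ it follows that $\tau^0$ is a trace and that
$\Lambda(f_r)$ is the right derivative of $M_f$ at $r$. Therefore
\begin{equation}
\label{eq:tau}
\tau(f)=\tau^0(f)+\int_0^1\Lambda(f_r)\,dr,\qquad f\in E.
\end{equation}
By the same argument, $N_f(r)=r\,\kappa(f_r)$ is convex and non-increasing for
$f\in D$. Minus its right derivative at $1$ is a tail functional $\Gamma(f)$,
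the limit $\theta(f)=N_f(\infty)$ is a trace, and
\begin{equation}
\label{eq:kappa}
N_f(r)=\theta(f)+\int_r^\infty\Gamma(f_s)\,ds,\qquad f\in D.
\end{equation}
The case $r=1$ gives \eqref{eq:finite}.

On $E$ we have $N_f\le M_f$. So the trace $\bar\kappa(f)=N_f(0+)$ satisfies
$\bar\kappa\le\tau^0$ there. Put $\eta=\tau^0-\bar\kappa\ge0$ on $E$. To see
that $\eta$ is a trace, we only have to check that it is non-decreasing. Let
$f\le g$ in $E$ and $Y=(g-f)(U)$. Proposition~\ref{pr:suff}, applied to the
finite traces $\tau^0$ and $\bar\kappa$, gives
$\eta(g)=\eta(f)+\eta(Y^*)\ge\eta(f)$.

Finally set $\Lambda=\eta=\infty$ on $D\setminus E$. As $E$ is an ideal, this
yields a tail functional and a trace on $D$. Now \eqref{eq:main} follows from
\eqref{eq:three}, \eqref{eq:tau} and \eqref{eq:kappa}.

\emph{Uniqueness.} Let $\rho$ in \eqref{eq:main} be real-valued. We recover
$\mu$ from $\rho(-\ind_A)=\mu\bigl((1-\Prob[A],1]\bigr)$. The values
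$\rho(\pm f(U))$ then determine $\kappa$ and $\sigma+\bar\kappa$. Since
$\bar\kappa(f)=\lim_{r\downarrow0}r\,\kappa(f_r)$, they determine $\sigma$ as
well. By \eqref{eq:scale}, $\eta(f)$ and $\theta(f)$ are limits of
$r\,\sigma(f_r)$ and $r\,\kappa(f_r)$, and the two monotone integrands are
determined at all points where these functions of $r$ are differentiable.
\hfill$\Box$

\medskip
All parts of \eqref{eq:main} are needed, even for real-valued risk measures on
a Banach space. The space in the next example is similar to one in
\citet{CGLL21}.

\begin{example}[No term can be dropped]
\label{ex:all}
Let $t_n=2^{-n^2}$, and let $V$ consist of all $X$ with
\[
\|X\|=\sup_{n\ge1}\,2^n\int_0^{n\,t_n}|X|^*(t)\,dt<\infty .
\]
Let $\Gamma_0(f)$ be the limit of the bounded sequence $2^n\,t_n\,f(t_n)$ along
a free ultrafilter. This is a tail functional. For $\delta>0$, an integer $K$
and $n\ge K\delta$,
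\[
2^n\sum_{j=1}^K\delta\,t_n\,f(j\,\delta\,t_n)\le2^n\int_0^{n\,t_n}f
\le\|f(U)\| .
\]
Hence $\delta\sum_{j=1}^K\Gamma_0(f_{j\delta})\le\|f(U)\|$, and
$\theta_0(f)=\int_0^\infty\Gamma_0(f_r)\,dr$ is a finite trace. The function
$f=\sum_{j\ge1}2^{-j}\,t_j^{-1}\,\ind_{(0,2t_j)}$ belongs to $D$, because
\[
2^n\int_0^{n\,t_n}f\le4+2^n\,n\,t_n/t_{n-1}\le5,
\]
and $\Gamma_0(f_r)\ge1$ for $r<2$. In \eqref{eq:main}, take Lebesgue measure
for $\mu$, $\Lambda=\Gamma=\Gamma_0$ and $\eta=\theta=\theta_0$. The resulting
risk measure is real-valued. By uniqueness, it has no representation in which
one of $\Lambda,\Gamma,\eta,\theta$ is zero.
\end{example}

\section{Convex risk measures}
\label{sec:convex}

We now turn to risk measures which are only convex and law invariant. Denote
the comonotonic sum of $X$ and $Y$ by
\[
X\oplus Y=q_U(X)+q_U(Y).
\]
\citet[Remark 3.5]{Tas} points out that this is the worst case for Expected
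Shortfall. For general convex risk measures, the usual proof of this fact goes
through the convex order. That route is closed here, since singular traces need
not respect majorization \citep[cf.][]{SZ}. For rearrangement invariant norms
of non-negative variables, the inequality below follows from \citet{KS}. We
prove it directly, by cutting a stationary sequence into blocks as in Rokhlin's
lemma.

\begin{proposition}[Worst case dependence]
\label{pr:worst}
Let $\rho$ be a real-valued, convex and law invariant risk measure on a model
space $V$. Then $\rho(X+Y)\le\rho(X\oplus Y)$ for all $X,Y\in V$.
\end{proposition}
\noindent\textbf{Proof.} Every finite random vector has a copy on $\Omega$, so
we may work on an auxiliary probability space. Put $\varphi(u)=q_u(X)$,
$\psi(u)=q_u(Y)$, $h=\varphi+\psi$ and $H=|\varphi|+|\psi|$. Choose uniform
variables $U_0,U_1$ such that $(\varphi(U_0),\psi(U_1))$ has the law of
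$(X,Y)$. Extend them to a stationary Markov chain $(U_j)_{j\in\mathbb Z}$.

Fix $N\ge2$. For $u\in(0,1)^N$ let
\[
s_i(u)=\varphi(u_i)+\psi(u_{i+1}),\quad i=1,\dots,N,\qquad u_{N+1}:=u_1 .
\]
Since $\varphi$ and $\psi$ are non-decreasing, the sum of the $j$ largest
$s_i(u)$ is at most the sum of the $j$ largest $h(u_i)$, with equality for
$j=N$. By Rado's theorem \citep[see][Chapter 2]{MOA}, $s(u)$ is therefore a
convex combination of the $N!$ permutations of $(h(u_1),\dots,h(u_N))$. Round
the weights to multiples of $1/K$, where $K=N^2N!$, keeping their sum equal to
$1$. This gives permutations $\pi_1^u,\dots,\pi_K^u$ such that
\begin{equation}
\label{eq:round}
\Bigl|s_i(u)-\frac1K\sum_{k=1}^Kh\bigl(u_{\pi^u_k(i)}\bigr)\Bigr|
\le\frac1{N^2}\sum_{j=1}^NH(u_j),\qquad i=1,\dots,N.
\end{equation}
We take the first $K$-tuple in a fixed list which satisfies \eqref{eq:round},
so that the choice is measurable in $u$.

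Let $I$ be uniform on $\{1,\dots,N\}$ and independent of the chain. For
$l=1,\dots,N$ let $I_l\in\{1,\dots,N\}$ be congruent to $I+l$ modulo $N$, and
put
\[
W^l=(U_{j-I_l})_{j=1,\dots,N},\qquad
Z_{kl}=h\Bigl(W^l_{\pi_k^{W^l}(I_l)}\Bigr).
\]
By stationarity, $W^l$ is independent of $I_l$ and has uniform coordinates.
Given $W^l$, the index $\pi_k^{W^l}(I_l)$ is uniform. So each $Z_{kl}$ has the
law of $X\oplus Y$.

Let $S=\varphi(U_0)+\psi(U_1)$. We have $s_{I_l}(W^l)=S$, except for the one
$l$ with $I_l=N$, where the value is $\varphi(U_0)+\psi(U_{1-N})$. Let $\bar Z$
be the mean of all $Z_{kl}$. Averaging \eqref{eq:round} over $l$ gives
\[
S\ge\bar Z-\frac3N\,R,\qquad
R=\frac13\Bigl(H(U_1)+H(U_{1-N})+\frac1{N^2}\sum_{l,j}H(W^l_j)\Bigr).
\]
Here $R$ is a convex combination of variables with the law of $H(U)$. With
$\lambda=3/(N+3)$ we have $(1-\lambda)S\ge(1-\lambda)\bar Z-\lambda R$. Hence
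\[
\rho\bigl((1-\lambda)(X+Y)\bigr)\le(1-\lambda)\,\rho(X\oplus Y)
+\lambda\,\rho\bigl(-H(U)\bigr).
\]
The left-hand side is a finite convex function of $\lambda\in\mathbb R$, and so
is continuous. Letting $N\to\infty$ completes the proof. \hfill$\Box$

\medskip
Let $\mathcal C(V)$ be the set of the real-valued risk measures of the form
\eqref{eq:main}.

\begin{theorem}
\label{th:kus}
Let $V$ be any model space. A map $\rho:V\to\mathbb R$ is a convex and law
invariant risk measure if and only if
\begin{equation}
\label{eq:kus}
\rho(X)=\max_{\tilde\rho\in\mathcal C(V)}
\bigl(\tilde\rho(X)-c(\tilde\rho)\bigr),\qquad X\in V,
\end{equation}
for some $c:\mathcal C(V)\to\mathbb R\cup\{\infty\}$. One can take
$c(\tilde\rho)=\sup_{Y\in V}\bigl(\tilde\rho(Y)-\rho(Y)\bigr)$.
\end{theorem}

\begin{remark}
\label{rm:kus}
If $\rho$ is coherent, this $c$ takes only the values $0$ and $\infty$. Then
$\rho$ is the pointwise maximum of the elements of $\mathcal C(V)$ below it.
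\end{remark}

\noindent\textbf{Proof of Theorem \ref{th:kus}.} Sufficiency is clear. For
necessity we adapt the classical proof of the Hahn--Banach theorem by minimal
functionals. Fix $X_0\in V$. Let $\mathcal S$ be the set of the real-valued,
convex and law invariant risk measures $\rho'\le\rho$ with
$\rho'(X_0)=\rho(X_0)$. By convexity, each of them satisfies
$\rho'(X)\ge2\rho(X_0)-\rho(2X_0-X)$. So the pointwise infimum of a chain in
$\mathcal S$ is finite and belongs to $\mathcal S$. By Zorn's lemma,
$\mathcal S$ has a minimal element $\rho_0$.

For $Y\in V$ and $\lambda\in(0,1)$ define
\[
\rho_{Y,\lambda}(X)=\lambda^{-1}
\Bigl(\rho_0\bigl(\lambda X\oplus(1-\lambda)Y\bigr)
-(1-\lambda)\,\rho_0(Y)\Bigr).
\]
This is a law invariant risk measure, and $\rho_{Y,\lambda}\le\rho_0$ by
convexity. It is also convex. To see this, let $X=aX_1+(1-a)X_2$ with
$a\in(0,1)$, and let $Y'$ have the law of $Y$ and be comonotonic with $X$. Then
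\begin{align*}
\rho_0\bigl(\lambda X\oplus(1-\lambda)Y\bigr)
&=\rho_0\bigl(\lambda X+(1-\lambda)Y'\bigr)\\
&\le a\,\rho_0\bigl(\lambda X_1+(1-\lambda)Y'\bigr)\\
&\qquad+(1-a)\,\rho_0\bigl(\lambda X_2+(1-\lambda)Y'\bigr).
\end{align*}
By Proposition~\ref{pr:worst}, the bound remains true when the last two sums
are replaced by comonotonic sums.

We have $\rho_{X_0,\lambda}(X_0)=\rho_0(X_0)$. So
$\rho_{X_0,\lambda}\in\mathcal S$, and $\rho_{X_0,\lambda}=\rho_0$ by
minimality. This means that
\begin{equation}
\label{eq:affine}
\rho_0\bigl(\lambda X\oplus(1-\lambda)Y\bigr)
=\lambda\,\rho_0(X)+(1-\lambda)\,\rho_0(Y)
\end{equation}
holds for $Y=X_0$ and all $X$ and $\lambda$. By symmetry, it holds for $X=X_0$
and all $Y$ and $\lambda$. But then every $\rho_{Y,\lambda}$ belongs to
$\mathcal S$, and minimality gives \eqref{eq:affine} for all $X,Y,\lambda$.

Put $\tilde\rho=\rho_0-\rho_0(0)$. The case $Y=0$ of \eqref{eq:affine} shows
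that $\tilde\rho$ is positively homogeneous, and hence coherent. The case
$\lambda=1/2$ then shows that it is comonotonic additive. By
Theorem~\ref{th:main}, $\tilde\rho\in\mathcal C(V)$. Finally,
$\tilde\rho-\rho$ attains its supremum at $X_0$, so
$\rho(X_0)=\tilde\rho(X_0)-c(\tilde\rho)$. No other term in \eqref{eq:kus}
exceeds $\rho(X_0)$, by the definition of $c$. \hfill$\Box$

\medskip
We end by identifying $\mathcal C(V)$ for the usual model spaces. A
\emph{rearrangement invariant Banach space} is a model space with a complete
norm which is law invariant and satisfies $\|Y\|\le\|X\|$ for $|Y|\le|X|$. Note
that for $\rho\in\mathcal C(V)$ the functionals $\Lambda,\Gamma,\eta,\theta$
and the trace $f\mapsto\int_0^\infty\Gamma(f_r)\,dr$ are all finite. The last
one dominates $\Gamma$. Hence
\begin{equation}
\label{eq:notrace}
\text{if every finite trace on $D$ is zero, then }\Gamma=\eta=\theta=0 .
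\end{equation}

\begin{corollary}
\label{co:banach}
Let $V$ be a rearrangement invariant Banach space.
\begin{enumerate}
\item[(i)] All real-valued, coherent, law invariant and comonotonic additive
  risk measures on $V$ are spectral if and only if $L^\infty$ is dense in $V$.
\item[(ii)] Let $V$ be an Orlicz space or a Lorentz space $L^{p,q}$ with
  $1<p<\infty$, $1\le q\le\infty$. Then $\mathcal C(V)$ consists of the
  real-valued risk measures $\rho_\mu(X)+\int_0^1\Lambda(L_r)\,dr$.
\end{enumerate}
\end{corollary}
\noindent\textbf{Proof.} (i) For $X\ge0$ put $d(X)=\lim_n\|(X-n)^+\|$. This is
the distance of $X$ from $L^\infty$. Suppose that $L^\infty$ is dense, and let
$f\in D$. Choose $n_j\uparrow\infty$ with $\|(f(U)-n_j)^+\|\le2^{-j}$. By
completeness, $g=\sum_j(f-n_j)^+$ belongs to $D$. Any tail functional satisfies
$\Lambda(g)\ge K\,\Lambda(f)$ for all $K$. So every finite tail functional is
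zero, and \eqref{eq:main} reduces to $\rho_\mu$.

Conversely, suppose that $d(X)>0$ for some $X\ge0$. By
\citet[Example~2.1]{CGLL22}, $\rho(Y)=-\E[Y]+d(Y^-)$ is a real-valued, coherent
and law invariant risk measure. By Remark~\ref{rm:kus} there is a
$\tilde\rho\in\mathcal C(V)$ with $\tilde\rho\le\rho$ and
$\tilde\rho(-X)=\rho(-X)>\E[X]$. If $\tilde\rho$ were spectral, monotone
convergence would give
$\tilde\rho(-X)=\lim_n\tilde\rho(-(X\wedge n))\le\E[X]$.

(ii) On these spaces every bounded, law invariant linear functional is a
multiple of the expectation \citep{CGLL21}. By Remark~\ref{rm:tail}~(iii), a
finite trace gives such a functional, since positive functionals on a Banach
lattice are bounded. It vanishes on constants, so it is zero. Now apply
\eqref{eq:notrace}. \hfill$\Box$

\medskip
Part (ii) and Theorem~\ref{th:kus} show what has to be added to the Kusuoka
representation of \citet{GLMX} when a real-valued risk measure lacks the Fatou
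property: the $\Lambda$-term, and nothing else. On the spaces of
Example~\ref{ex:fail}, this term is always of the kind constructed there.

\begin{corollary}
\label{co:explicit}
Let $V_w$ be the exponential Orlicz space or weak $L^p$, as in
Example~\ref{ex:fail}. The real-valued, coherent, law invariant and comonotonic
additive risk measures on $V_w$ are exactly the maps
\begin{equation}
\label{eq:explicit}
\rho(X)=\rho_\mu(X)+\LIM\frac{\ES_{1-t}(X)}{w(t)},
\end{equation}
where $\rho_\mu$ is finite on $V_w$ and $\LIM$ is a limit functional. Every
real-valued, convex and law invariant risk measure on $V_w$ is a maximum of
such maps minus constants.
\end{corollary}
\noindent\textbf{Proof.} The maps \eqref{eq:explicit} have the stated
properties, as in Example~\ref{ex:fail}. Conversely, let
$\rho\in\mathcal C(V_w)$. As $t\downarrow0$ we have $w(rt)/w(t)\to r^{-\beta}$,
with $\beta=0$ or $\beta=1/p$. So every finite tail functional satisfies
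$\Lambda(w_r)=r^{-\beta}\Lambda(w)$. Since $\beta<1$, a finite trace vanishes
at $w$, and hence on $D$. By \eqref{eq:notrace} only the $\Lambda$-term
remains. By Remark~\ref{rm:tail}~(ii), $\Lambda(f)=\LIM(f/w)$ on $D$.

Put $A(t)=\int_0^1L(rt)\,dr$, so that $A\le C\,w$ on $(0,1)$. As $L$ is
non-increasing, we have for $t<1$
\[
0\le A(t)-\frac1n\sum_{j=1}^nL_{j/n}(t)\le\frac1n\,A(t/n)\le\frac Cn\,w(t/n).
\]
Divide by $w(t)$ and apply $\LIM$. The right-hand side becomes
$C\,n^{\beta-1}\Lambda(w)$, which tends to $0$. The sums become Riemann sums of
the monotone integrable function $r\mapsto\Lambda(L_r)$. Hence
$\int_0^1\Lambda(L_r)\,dr=\LIM(A/w)$. Since $A(t)-\ES_{1-t}(X)$ is bounded near
$0$, this proves \eqref{eq:explicit}. The last assertion follows from
Theorem~\ref{th:kus}. \hfill$\Box$

\end{document}
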